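\documentclass[10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}\newcommand{\p}{\partial}\newcommand{\vp}{\varphi}
\newcommand{\bp}{\bar\partial}\newcommand{\les}{\lesssim}
\newcommand{\dv}{\operatorname{div}}\newcommand{\curl}{\operatorname{curl}}
\newcommand{\N}{\mathcal N}\newcommand{\sN}{\mathsf N}\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathsf X}\newcommand{\M}{\mathsf M}\newcommand{\J}{\mathsf J}
\newcommand{\e}{\mathsf e}\newcommand{\ul}{\underline}
\newcommand{\is}{\int_\Sigma}\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\jump}[1]{[\![#1]\!]}\newcommand{\len}[1]{\langle#1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

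\begin{document}
\title{\textbf{A Sharp Threshold for the Incompressible Limit of Current-Vortex Sheets with Surface Tension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the low Mach number limit of current-vortex sheets with surface tension in compressible ideal magnetohydrodynamics (MHD), for two isentropic plasmas of arbitrary densities. Earlier results need initial sound waves of amplitude $O(\eps)$ or smaller, where $\eps$ is the Mach number. We prove uniform a priori estimates and the incompressible limit for amplitudes $O(\eps^\theta)$ with any $\theta>2/3$. The exponent is sharp. If $\theta<2/3$ and the densities differ, sound waves can excite capillary waves by parametric resonance, and uniform estimates fail however smooth the data are. In particular they fail for general ill-prepared data.
\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

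\section{Introduction}
A compressible, inviscid, perfectly conducting fluid of constant entropy obeys the ideal MHD system
\begin{equation}\label{MHD}
\rho Dv-\ell b+\nabla q=0,\qquad fDp+d=0,\qquad Db-\ell v+bd=0,\qquad \dv b=0 .
\end{equation}
Here $v$ is the velocity, $b$ the magnetic field, $p$ the pressure and $q=p+\frac12|b|^2$ the total pressure. We abbreviate $D=\p_t+v\cdot\nabla$, $\ell=b\cdot\nabla$ and $d=\dv v$. The density is $\rho=R(\eps^2p)$, where $\eps$ is the Mach number and $R$ is smooth near $0$ with $R,R'>0$. Finally, $f=\p_p\log\rho$ is of size $\eps^2$.

\subsection{Mathematical formulation of current-vortex sheets}
Let $H>10$. Two fluids, with laws $R^\pm$, fill the parts of $\mathbb T^2\times(-H,H)$ above and below the graph $x_3=\psi(t,x')$. Put $\rho_\pm=R^\pm(0)$, $\bp=(\p_1,\p_2)$, $N=(-\bp\psi,1)$ and $\jump g=g^+-g^-$. A bar denotes the horizontal part of a vector. For a fixed $\sigma>0$ we impose
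\begin{equation}\label{BC}
\jump q=\sigma\mathcal H:=\sigma\,\bp\cdot\frac{\bp\psi}{|N|},\qquad \psi_t=v^\pm\cdot N,\qquad b^\pm\cdot N=0
\end{equation}
on the interface, and $v_3=b_3=0$ on the walls $x_3=\pm H$. This is the problem of Zhang \cite{Z1} when the entropy is constant in each phase. A jump of entropy gives $\rho_+\ne\rho_-$.

\subsection{Reformulation in flattened domains}
Let $\Omega^\pm=\mathbb T^2\times\{0<\pm x_3<H\}$ and $\Sigma=\{x_3=0\}$. We pull everything back by $x\mapsto(x',\vp)$, where
\[
\vp=x_3+\chi(x_3)e^{-\tau|x_3|\len{\bp}}\psi,\qquad \chi\in C_c^\infty(-H,H),\quad \chi=1\text{ near }0,\quad|\chi'|\le\tfrac18 .
\]
If $|\psi|\le2$ and $\tau>0$ is small in terms of a bound for $\psi$ in $H^3$, then $J:=\p_3\vp\ge\frac12$. The symbols $\nabla,\dv,\curl,\Delta,D,\ell$ now denote the transformed operators, and $\nabla_t=\p_t-\vp_t\nabla_3$. The symbol $\p$ denotes a flat spatial derivative. With $\mathbf N=(-\bp\vp,1)$ and $\J X=(J\bar X,X\cdot\mathbf N)$ we have
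\[
J\dv X=\p\cdot(\J X),\qquad D=\p_t+Y,\qquad Y=\bar v\cdot\bp+J^{-1}(v\cdot\mathbf N-\vp_t)\p_3 .
\]
The fields $Y$ and $\ell$ are tangent to $\p\Omega^\pm$. We use the commuting conormal fields $Z_0=\p_t$, $Z_1=\p_1$, $Z_2=\p_2$ and $Z_3=|x_3|(H-|x_3|)\p_3$. We write $\|\cdot\|_r$ for the norm of $H^r(\Omega^+)\times H^r(\Omega^-)$ and $|\cdot|_r$ for that of $H^r(\Sigma)$. If $\alpha'$ is $\alpha$ with $\alpha_3$ replaced by $0$, then
\begin{equation}\label{ext}
\|Z^\alpha(\vp-x_3)\|_j\les|Z^{\alpha'}\psi|_{j-1/2},\qquad j\ge0 .
\end{equation}

\subsection{History and background}
\subsubsection{An overview of previous results}
Stevens \cite{St} constructed compressible vortex sheets with surface tension for the Euler equations. Liu and Xin \cite{LX} treated incompressible current-vortex sheets. For \eqref{MHD}--\eqref{BC}, with variable entropy, Zhang \cite{Z1} proved local well-posedness and the incompressible limit in weighted versions of the anisotropic spaces of Chen \cite{Ch}. His uniform estimate assumes that four time derivatives of the velocity are bounded initially. In the sequel \cite{Z2} he reduced this to the usual condition for well-prepared data, $\dv v_0=O(\eps)$ and $\p_tv|_{t=0}=O(1)$, for isentropic fluids whose densities have the same limit. We know of no result for this problem with weaker preparation.

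The results for one-phase Euler flows in \cite{LL,DL,LZ} also concern well-prepared data. For a \emph{viscous} fluid with a free surface, Masmoudi, Rousset and Sun \cite{MRS} allow $\dv v_0=O(\eps^{1/2})$. Without a free boundary, ill-prepared data, with $\dv v_0=O(1)$, are admissible \cite{MS}. Their case is listed as open for free-boundary problems in \cite{Z2}.

\subsubsection{Our goals}
We determine how much preparation an interface needs. We consider data with $|\psi_0|\le1$ and
\begin{equation}\label{data}
\|(v_0,b_0)\|_m+|\psi_0|_{m+1}\le M,\qquad \|\dv v_0\|_m+\|\eps q_0\|_m\le M\eps^\theta .
\end{equation}
Well-prepared data correspond to $\theta=1$ and ill-prepared data to $\theta=0$. For $\theta<1$, already $\p_tv$ may be unbounded as $\eps\to0$.

\subsection{Main results}
\subsubsection{Main result 1: Uniform estimates and the incompressible limit}
\begin{thm}[\textbf{Uniform estimates}]\label{thmA}
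Let $\frac23<\vartheta<\theta\le1$. For every sufficiently large integer $s$ there is $m$ with the following property. Given $M$, there are $T,K,\eps_0>0$ such that, for $\eps\le\eps_0$ and $T'\le T$, every smooth solution of \eqref{MHD}--\eqref{BC} on $[0,T']$ with data \eqref{data} satisfies
\[
\|(v,b)\|_s+|\psi|_{s+1}\le K,\qquad \|\dv v\|_{s-2}+\|\eps q\|_{s-1}\le\eps^\vartheta\qquad\text{on }[0,T'].
\]
\end{thm}

\begin{thm}[\textbf{Incompressible limit}]\label{thmB}
Consider a family of such solutions on a common interval $[0,T']$, with $\eps\to0$. Along a subsequence, $(v,b,\psi)$ converges in $C([0,T'];H^{s-1}\times H^{s-1}\times H^s)$ to a solution of
\[
\rho_\pm Dv-\ell b+\nabla\Pi=0,\qquad Db=\ell v,\qquad \dv v=\dv b=0,
\]
with the boundary conditions above and $\Pi$ in place of $q$.
\end{thm}

\subsubsection{Main result 2: Sharpness of the exponent}
\begin{thm}[\textbf{Failure of uniform estimates}]\label{thmC}
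Let $\theta<\frac23$, and let $R^+/R^-$ be a constant different from $1$, as it is for a polytropic gas with two different entropies. There are $\eps_k\to0$, $t_k\to0$ and smooth data with the following properties.
\begin{itemize}
\item The data are compatible to all orders, $|\jump{\bar v_0}|=2$, and \eqref{data} holds for every $m$, with $M$ independent of $k$.
\item For each $K$ and all large $k$, there is no solution on $[0,t_k]$ with $\sup_t\big(\|(v,\eps_kq)\|_4+|\psi|_5\big)\le K$.
\end{itemize}
Solutions are understood in the uniqueness class of \cite[Theorem 1.1]{Z1}.
\end{thm}

\begin{rmk}[Scope]
Theorem \ref{thmA} is an a priori estimate: we do not construct smooth solutions. To deduce a uniform lifespan, one needs local existence for each fixed $\eps$ with more than the eight anisotropic derivatives treated in \cite{Z1}. Compared with \cite{Z1}, we also assume constant entropy in each phase and smoother data. We leave open variable entropy, the endpoint $\theta=\frac23$, and the range $\theta\le\frac23$ for $\rho_+=\rho_-$.
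\end{rmk}

\section{Strategy of the proof}
\subsection{The origin of the exponent}
A sound wave of amplitude $\delta$ shakes the interface with frequency $\eps^{-1}$ and acceleration $\delta/\eps$. A capillary mode of wave number $k$ then formally solves
\[
(\rho_++\rho_-)\ddot\psi_k+\big(\sigma k^3+ka(t)\big)\psi_k=0,\qquad a=\jump{\nabla_3q}\approx\jump\rho\,\frac\delta\eps\cos\frac t\eps .
\]
This is the Mathieu equation of Benjamin and Ursell \cite{BU} for Faraday waves. It resonates at $k\sim\eps^{-2/3}$ with growth rate $\delta k$, which is bounded exactly when $\delta\les\eps^{2/3}$. Section \ref{sec5} turns this into a proof of Theorem \ref{thmC}.

\subsection{Two levels of estimates}
Section \ref{sec3} shows that a time derivative costs about $\eps^{-1}$ and a spatial derivative about $\eps^{-2/3}$. We use the fields $\eps\p_t$ of \cite{MS}, the good unknowns of Alinhac \cite{Al}, and the structure of the Lorentz force found in \cite{WZ,Z1}. The new difficulty is the unbounded coefficient $\p_tY$. For mixed derivatives we cancel it by combining the differentiated equations. For pure time derivatives we use the wave equation of the pressure, where it is harmless. The same wave identity controls all the boundary terms caused by the jump of $\bar v$.

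In Section \ref{sec4} we remove the acoustic potential from the velocity. What remains solves the incompressible problem, with errors of size $\delta$ that lose one derivative. They are small because $\delta\eps^{-2/3}\ll1$. The interface is then estimated by symmetrization, in the spirit of \cite{ABZ,SZ,Z2}.

\section{Weighted estimates of high order}\label{sec3}
\subsection{The bootstrap hypothesis}
Fix $0<\eta\le\frac1{100}$ with $\vartheta\ge\frac23+10\eta$, and let $s\ge100/\eta$ and $s_0=s-10$. Put
\[
\delta=\eps^\vartheta,\qquad A=\delta/\eps,\qquad\lambda=\eps^{-2/3-\eta},\qquad\text{so that}\qquad 1\ll A\ll\eps^{-1/3},\quad \delta\lambda\ll1 .
\]
In Sections \ref{sec3} and \ref{sec4} we assume on $[0,T']$ that
\begin{equation}\label{boot}
\|(v,b)\|_s+|\psi|_{s+1}\le K,\qquad\|\eps q\|_s\le1,\qquad\|d\|_{s-2}+\|\eps q\|_{s-1}\le\delta .
\end{equation}
We take $T\le1$ so small that $|\psi-\psi_0|_{s-1}\ll1$; thus $\tau$ depends only on $M$. Implicit constants may depend on $K$ and $M$, and $o(1)$ refers to $\eps\to0$. Only finitely many derivatives will be used, and this determines $m$. Volume integrals are taken with respect to $J\,\mathrm dx$. Let $\tn g_r=\sum_{j\le r}\|(\eps\p_t)^jg\|_{r-j}$, which is an algebra norm for $r\ge2$.

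\begin{lem}\label{low}
We have
\[
\tn{(v,b,\eps q,\p\vp,\vp_t)}_s+\tn{b_t}_{s-1}\les1,\qquad\tn q_{s-1}+\tn{(d/\eps,v_t,\vp_{tt})}_{s-2}\les A .
\]
At $t=0$ we have $\|\p_t^j(v,b,\eps q,\vp_t)\|_r\les\eps^{\theta-j}$ for $j\ge1$ and $j+r\le m-2$.
\end{lem}
\begin{proof}
By \eqref{MHD}, $\eps\p_t(v,b,\eps q)$ is linear in $\p(v,b,\eps q)$, with coefficients smooth in $(v,b,\eps q,\p\vp,\vp_t)$. Moreover, $\vp_t$ is the extension of $v\cdot N$. Induction on the number of time derivatives gives the first bound. For the second, apply the same induction to
\begin{equation}\label{qd}
\eps Dq=-\frac{\eps^2}f\,\frac d\eps+\eps b\cdot Db,\qquad \eps D\frac d\eps=\dv\frac{\ell b-\nabla q}\rho-\nabla_iv_j\nabla_jv_i,
\end{equation}
and then use the momentum equation. At $t=0$, start from \eqref{data} instead.
\end{proof}

\subsection{Weighted norms and products}
For $\p^\gamma=Z^\alpha\p^\nu$ define the order $\len\gamma=|\alpha|+2|\nu|$ and the weight $w_\gamma=\eps^{-|\alpha|}\lambda^{|\nu|}$. Set
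\[
\N_n=\delta\eps^{-\eta(n-s)_+}+\sum_{3\le\len\gamma\le n}w_\gamma^{-1}\|\p^\gamma(v,b,\eps q)\|_0+\sum_{3\le|\alpha|\le n,\ \alpha_3=0}w_\alpha^{-1}|Z^\alpha\psi|_1 .
\]
\begin{prop}\label{high}
For each fixed $n$, and small $\eps$, we have $\N_n\les\delta\eps^{-\eta(n-s)_+}$. Moreover,
\begin{equation}\label{top}
\|(\eps\p_t)^{s-1}q\|_0+\|\p(\eps\p_t)^{s-2}q\|_0\les(\sqrt T+o(1))A .
\end{equation}
\end{prop}

For $n\le s_0$ the first assertion follows from Lemma \ref{low}. We now fix $n>s_0$, write $\N=\N_n$, and assume that this assertion and the next lemma hold at lower levels.

\begin{lem}\label{table}
The functions $g$ below satisfy a \emph{low bound} $\|\p^\gamma g\|_{L^\infty}\les l\,w_\gamma$ for $1\le\len\gamma\le s_0$, and a \emph{high bound} $\|\p^\gamma g\|_0\les h\,w_\gamma\N$ for $3\le\len\gamma\le n_g$. In the last three columns the low bound also holds for $\gamma=0$.
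\[
\begin{array}{c|ccccccc}
g& v,\,b&\vp_t&\p\vp&\rho,\,f/\eps^2&d&\p q,\,Dv&\p v,\,\p b\\\hline
l\ (\nu=0)&\delta&\delta&\eps&\eps&\delta&A&1\\
l\ (\nu\ne0)&\lambda^{-1}&\lambda^{-1}&\lambda^{-1}&\eps&\delta&A&1\\
h&1&1&\eps^{1/3}&\eps&1&\eps^{-1}&\lambda\\
n_g&n&n-1&n&n&n-1&n-1&n-2
\end{array}
\]
In addition, for $\alpha_3=0$ and $3\le|\alpha|\le n$,
\begin{equation}\label{psi}
|Z^\alpha\psi|_r\les\eps^{2(1-r)/3}w_\alpha\N\qquad\text{for }-\tfrac12\le r\le1,\quad\text{and for }1\le r\le\tfrac52\text{ if }|\alpha|<n .
\end{equation}
\end{lem}

We use the table through two rules.

\smallskip\noindent\textbf{(R1) Products.} Each product below has total order at most $n+4$. Suppose first that at most one factor has order above $s_0$. We put the factor of highest order in $L^2$ and the others in $L^\infty$, and we record the result as $l\cdot h$. (If all factors have order at most $2$, they are so numerous that the low bounds alone give much more.)

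Suppose now that $r\ge2$ factors have orders $k_i>s_0$. By induction and Sobolev embedding, each is bounded in $L^\infty$ by $\eps^{-3-\eta(k_i-s_0)}$ times its weight. Since $\eta s\ge100$, we have $3r+\eta(n+4-rs_0)\le\eta(n-s)-10$. Such products are therefore negligible, in the interior and on $\Sigma$.

\smallskip\noindent\textbf{(R2) Tangent fields.} Write $Y=\sum_{i=1}^3Y^iZ_i$ and $\dot Y=\sum_i(\p_tY^i)Z_i$, and expand $\ell$ in the same way. The low derivatives of these coefficients obey the bounds of $v$ and $b$. When at most one conormal derivative falls on the coefficients, we count $Y$ or $\ell$ as a conormal derivative. Otherwise two orders are free, and we count it as $\p$. Its cost $\lambda$ is then paid by the low bound of the coefficient. Note that $\p_tY^i=O(A)$, whereas the coefficients of $\ell$ have bounded time derivatives.

\begin{proof}[Proof of Lemma \ref{table}]
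The low bounds, and all bounds of order at most $s_0$, follow from Lemma \ref{low}. The high bounds for $v,b,\p v,\p b,\rho,f$ follow from the definition of $\N$. For $\len\gamma\le n-1$ we have $\|\p^\gamma\vp_t\|_0\les\eps^{-1}w_\gamma\N$, by \eqref{ext} if $\nu=0$ and by induction otherwise. With (R1) and (R2) this gives the bound for $Dv$. The momentum equation then gives the bound for $\p q$, and $d=-fDp$ gives the bound for $d$.

Let $\alpha_3=0$, $\alpha_0\ge1$ and $\beta=\alpha-e_0$. Then $Z^\alpha\psi$ is the normal trace of $Z^\beta(\J v)$, whose flat divergence is $Z^\beta(Jd)$. Hence $|Z^\alpha\psi|_{-1/2}\les w_\beta\N=\eps w_\alpha\N$. If $\alpha_0=0$, the same bound follows from that of $|Z^{\alpha-e_a}\psi|_1$, where $a\in\{1,2\}$.

Next, differentiate the elliptic equation $\sigma\mathcal H=\jump q$ and use the bound for $\p q$. This gives
\begin{equation}\label{ell}
|Z^\alpha\psi|_{j+3/2}\les\eps^{-1}\lambda^{j-1}w_\alpha\N,\qquad j\ge1,\quad|\alpha|+2j\le n+1 .
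\end{equation}
Indeed, the highest factor in a commutator is of the same kind with a smaller $|\alpha|+j$, or is absorbed by interpolation. So induction on $|\alpha|+j$ applies. Interpolation now yields \eqref{psi}.

By \eqref{ext}, the bound for $\p\vp$ follows from \eqref{psi} if $|\nu|\le1$, and from \eqref{ell} otherwise. The bound for $\vp_t$ follows from \eqref{psi} if $\nu=0$. If $\nu\ne0$, the bound for $\p\vp$ gives the stronger estimate
\begin{equation}\label{phit}
\|\p^\gamma\vp_t\|_0\les\eps^{1/3}\eps^{-1}\lambda^{-1}w_\gamma\N=\eps^\eta w_\gamma\N,\qquad\len\gamma\le n+1 .\qedhere
\end{equation}
\end{proof}

\subsection{Reformulation in good unknowns}
Let $n-3\le|\alpha|\le n$. We write $F=\OO(h)$ if $\|Z^\beta F\|_0\les h\,w_{\alpha+\beta}\N$ for $|\beta|\le n-|\alpha|$. Put $\vp_\alpha=Z^\alpha\vp$, $\psi_\alpha=\vp_\alpha|_\Sigma$ and $g^{[\alpha]}=Z^\alpha g-\vp_\alpha\nabla_3g$. By \eqref{ext} and \eqref{psi}, $\vp_\alpha=\OO(\eps)$. Define $V_\alpha$ by
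\[
\J V_\alpha=Z^\alpha(\J v)-\big(\p_3(\bar v\vp_\alpha),\ d\vp_\alpha-\bp\cdot(\bar v\vp_\alpha)\big).
\]
Define $B_\alpha$ by the same formula with $(b,0)$ in place of $(v,d)$. Finally, let $Q_\alpha=q^{[\alpha]}$ and $P_\alpha=Q_\alpha-b\cdot B_\alpha$. We drop the index $\alpha$ when it is clear.

\begin{lem}\label{lin}
We have $(V,B)=Z^\alpha(v,b)+\OO(\eps)$, and
\begin{align}
\rho DV+\nabla Q-\ell B&=-\alpha_0\rho\dot YV_{\alpha-e_0}+\OO(1),\label{L1}\\
DB-\ell V+b\dv V&=-\alpha_0\dot YB_{\alpha-e_0}+\OO(1),\label{L2}\\
fDP+\dv V&=\OO(\eps)\ \text{ if }\alpha_3=0,\qquad\OO(1)\ \text{ if }\alpha_3>0 .\label{L3}
\end{align}
On the walls, $V_3=B_3=0$. If $\alpha_3>0$, then $Q=V\cdot N=0$ on $\Sigma$. If $\alpha_3=0$, then $\dv B=0$, and on $\Sigma$
\begin{equation}\label{L4}
V\cdot N=\p_t\psi_\alpha+\bp\cdot(\bar v\psi_\alpha)-d\psi_\alpha,\qquad B\cdot N=\bp\cdot(\bar b\psi_\alpha),\qquad\jump Q=\sigma Z^\alpha\mathcal H-\jump{\nabla_3q}\psi_\alpha .
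\end{equation}
\end{lem}
\begin{proof}
The boundary values and $\dv B=0$ follow from the definitions. Since $d=\bp\cdot\bar v+\mathbf N\cdot\nabla_3v$, Leibniz' rule gives $V=v^{[\alpha]}+G$. Here $G$ consists of products of derivatives of $\p\vp$ and $v$, each of order less than $|\alpha|$. These have size $\eps\cdot1$ or $\delta\cdot\eps^{1/3}$. So $G=\OO(\eps)$ and $ZG=\OO(1)$. The same holds for $B$.

The commutators $[Z^\alpha,\nabla]q$ and $[Z^\alpha,\rho]Dv$, and the term $\nabla(\vp_\alpha\nabla_3q)$, have size $\eps\cdot\eps^{-1}$ or $A\cdot\eps^{1/3}$. Thus they are $\OO(1)$. For $g=v,b$, rule (R2) shows that only two terms of $[Z^\alpha,Y]g$ are not $\OO(1)$. One is $-(\p_t\vp_\alpha)\nabla_3g$, which is absorbed in $Dg^{[\alpha]}$. The other is $\alpha_0\dot YZ^{\alpha-e_0}g$. Neither occurs for $\ell$. Also $[Z^\alpha,b]d=\OO(1)$.

For $\alpha_3=0$ the definition of $V$ gives
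\[
J\dv V=Z^\alpha(Jd)-\p_3(d\vp_\alpha)=JZ^\alpha d+\OO(\eps),
\]
because the remaining products have size $\eps\cdot1$ or $\delta\cdot\eps^{1/3}$. For $\alpha_3>0$ there are further terms $Z^\beta\p_3(v\cdot\mathbf N)$ with $|\beta|<|\alpha|$. They are $\OO(1)$, since $\p_3(v\cdot\mathbf N)=Jd-\bp\cdot(J\bar v)$. This proves \eqref{L1} and \eqref{L2}.

Finally, $Z^\alpha Dp=Dp^{[\alpha]}+\OO(\eps^{-1})$ by (R2), and $D(P-p^{[\alpha]})=\OO(A)$. The commutator $[Z^\alpha,f]Dp$ has size $\eps^3\cdot\eps^{-2}$ or $(A/\eps)\cdot\eps^3$. This proves \eqref{L3}.
\end{proof}

\subsection{A wave identity and the boundary integrals}
Put $\sN=\eps^{-n}\N$. We write $I\equiv0$ if $I=\ddt I_1+I_2$ with $|I_1|\les\eps^\eta\sN^2$ and $|I_2|\les\sN^2$. A function of $(t,x')$ is \emph{admissible} if its $C^4(\mathbb T^2)$ norm is $O(1)$ and that of its time derivative is $O(A)$. The symbol $\X_k$ denotes any operator of order at most $k$ in $\bp$ with admissible coefficients.

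For a tangent field $X$, define $\mathcal L_X$ by $\J\mathcal L_XV=X(\J V)-(\J V)\cdot\p X+(\p\cdot X)\J V$, where $X$ is identified with its flat components. Then
\[
J\dv\mathcal L_XV=\p\cdot(XJ\dv V),\qquad \mathcal L_XV\cdot N=\bp\cdot(\bar X\,V\cdot N)\quad\text{on }\Sigma .
\]
For $\alpha_3=0$ and $|\alpha|\in\{n-2,n-1\}$, set
\[
\mathcal A=\J^{-1}\p_t(\J V)+\mathcal L_YV-\rho^{-1}\mathcal L_\ell B+\alpha_0\mathcal L_{\dot Y}V_{\alpha-e_0}.
\]
Lemma \ref{lin} gives
\begin{gather}
\mathcal A=-\rho^{-1}\nabla Q+F,\quad F=\OO(1),\qquad\|\dv\mathcal A+D(fDP)\|_0\les w_\alpha\N,\label{A1}\\
\mathcal A\cdot N=\p_t^2\psi_\alpha+\X_1\p_t\psi_\alpha+\X_2\psi_\alpha+g\quad\text{on }\Sigma .\label{A2}
\end{gather}
For the divergence we use three facts. The first two terms of $\mathcal A$ contribute $(D+d)\dv V$. Next, $\dv\mathcal L_\ell B=0$ and $\nabla\rho=O(\eps)$. Lastly, $\|Z_iDP_{\alpha-e_0}\|_0\les\eps^{-1}w_\alpha\N$ for $i\ge1$, so by \eqref{L3} the last term contributes $O(A\eps w_\alpha\N)$.

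The function $g$ collects the terms containing $\bar v_t$ or $d_t$. These are of the form $A\bp^{\le1}\psi_\alpha$ and $A\bp^{\le2}\psi_{\alpha-e_0}$. By \eqref{psi} and $A\eps^{1/3}\le1$,
\begin{equation}\label{g}
|g|_{-1/2}+\eps|g|_{1/2}+\eps|g_t|_{-1/2}\les w_\alpha\N .
\end{equation}

\begin{lem}[Wave identity]\label{wave}
Let $\M=\mathsf m\p_t+\X_1$. Assume that either
\begin{itemize}
\item[(a)] $Z^\alpha=\p_t^{n-1}$ and $\mathsf m$ is constant, or
\item[(b)] $Z^\alpha=\p_e\p_t^{n-2}$, where $e$ is a fixed horizontal vector, and $\mathsf m$ is admissible.
\end{itemize}
Then, in each phase,
\[
\pm\is\M Q\ \mathcal A\cdot N\equiv\frac12\ddt\int_{\Omega^\pm}\mathsf m\big(\rho^{-1}|\nabla Q|^2+f|Q_t|^2\big).
\]
In case (b) the right side is $\equiv0$.
\end{lem}
\begin{proof}
In both cases,
\[
\eps^{-1}\|(V,B)\|_0+\|Z(V,B)\|_0+\|Q\|_1+\eps\|Q_t\|_0+\|DP-Q_t\|_0+\|\ell P\|_0\les\sN .
\]
In case (b) we claim, in addition, that
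\begin{equation}\label{caseb}
\|Q_t\|_0\les\sN,\qquad\|Q\|_1\les\eps^{1/3}\sN .
\end{equation}
The first bound follows from the one for $\p q$. For the second, use primes for the index $(n-2)e_0$. Then \eqref{A1} is a Neumann problem for $Q'$. Differentiating it by $\p_e$ and testing with $\p_eQ'$ gives
\[
\|\p_eQ'\|_1\les\|\dv\mathcal A'\|_0+|\mathcal A'\cdot N|_{1/2}+\|(F',\p_eF')\|_0+\|Q'\|_1\les\eps^{1/3}\sN,
\]
by \eqref{psi} and \eqref{A1}--\eqref{g}. Since $Q=\p_eQ'+\vp'\p_e\nabla_3q$, the claim follows. It proves the last assertion of the lemma. It also disposes of every term below that contains a derivative of $\mathsf m$.

By the divergence theorem and \eqref{A1},
\[
\mp\is\M Q\ \mathcal A\cdot N\equiv\int\nabla\M Q\cdot(F-\rho^{-1}\nabla Q)-\int\M Q\,D(fDP).
\]
We have $\|F\|_0\les\eps\sN$ and $\|ZF\|_0\les\sN$. Integrating $\M$ by parts, we find that the first integral on the right is $\equiv-\frac12\ddt\int\mathsf m\rho^{-1}|\nabla Q|^2$. In the second we integrate $D$ by parts. The commutator $[D,\M]Q$ contributes $O(\eps A\sN^2)$, so
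\[
-\int\M Q\,D(fDP)\equiv-\ddt\int f\,\M Q\,DP+\int f\,\M DQ\,DP .
\]
Put $\mathsf u=b\cdot V$. Equations \eqref{L1}--\eqref{L3} give
\[
DQ=(1+f|b|^2)DP+\ell\mathsf u+\OO(A),\qquad\ell P=-\rho D\mathsf u+\OO(A).
\]
The errors contribute $O(\eps A\sN^2)$, because $\|fDP\|_0\les\eps\sN$. The term with $\ell\mathsf u$ is harmless:
\[
\int f\,\M\ell\mathsf u\,DP\equiv-\int f\,\M\mathsf u\,D\ell P\equiv\int f\,\M\mathsf u\,D(\rho D\mathsf u)\equiv-\int f\rho\,\M D\mathsf u\,D\mathsf u\equiv0 .
\]
Here each commutator contributes $O(\eps A\sN^2)$, and each total derivative is that of a quantity $O(\eps^2\sN^2)$. We are left with
\[
-\ddt\int f\,\M Q\,DP+\frac12\ddt\int\mathsf mf(1+f|b|^2)(DP)^2\equiv-\frac12\ddt\int\mathsf mf|Q_t|^2 .\qedhere
\]
\end{proof}

From now on, $Q$ and $\Psi=\p_t^{n-1}\psi$ refer to the index $(n-1)e_0$. By \eqref{psi},
\begin{equation}\label{Psi}
|Q^\pm|_{1/2}+|\Psi|_{5/2}+|\Psi_t|_1\les\sN,\qquad|\Psi|_{3/2}+|\Psi_t|_0\les\eps^{2/3}\sN,\qquad|\Psi_t|_{1/2}\les\eps^{1/3}\sN .
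\end{equation}

\begin{lem}\label{bdry}
In each phase, $\is Q\,\X_3\Psi\equiv\is Q\,\X_2\Psi_t\equiv\is Q\,\X_1\Psi_{tt}\equiv0$.
\end{lem}
\begin{proof}
The first integral is bounded by \eqref{Psi}, and so is the first-order part of the second. By polarization it remains to treat $\is\mathsf m\,\p_eQ\,\p_e\Psi_t$. For the index $\alpha$ of case (b), \eqref{psi}, \eqref{A2} and \eqref{g} give
\[
|\p_tQ_\alpha-\p_eQ|_{1/2}+|\mathcal A_\alpha\cdot N-\p_e\Psi_t|_{1/2}\les\sN .
\]
Both $\p_eQ$ and $\p_e\Psi_t$ are $O(\sN)$ in $H^{-1/2}$. So case (b), with $\M=\mathsf m\p_t$, shows that this integral is $\equiv0$.

For the third integral, apply case (a) with $\M=\X_1^*$. The terms of \eqref{A2} other than $\Psi_{tt}$ are covered by the first two integrals and by \eqref{g}.
\end{proof}

\subsection{Tangential estimates}
\subsubsection{Full time derivatives}
Apply case (a) with $\M=\p_t$. In $\is Q_t(\X_1\Psi_t+\X_2\Psi+g)$ we integrate by parts in time. The terms where $\p_t$ falls on a coefficient are $O(A\eps^{1/3}\sN^2)$ by \eqref{Psi}. The others are $\equiv0$ by Lemma \ref{bdry} and \eqref{g}. Adding the two phases, and writing $a=\jump{\nabla_3q}$, we obtain
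\[
\frac12\ddt\sum_\pm\int\big(\rho^{-1}|\nabla Q|^2+f|Q_t|^2\big)\equiv\is\big(\sigma\p_t^n\mathcal H-a\Psi_t-a_t\Psi\big)\Psi_{tt}.
\]
Let $\mathsf h$ be the Hessian of $\sqrt{1+|\cdot|^2}$ at $\bp\psi$, which is positive definite. Then $\p_t^n(\bp\psi/|N|)=\mathsf h\bp\Psi_t+r$, with $|r|_0\les\eps\sN$ and $|r_t|_0\les\sN$. So the curvature term is $\equiv-\frac\sigma2\ddt\is\mathsf h\bp\Psi_t\cdot\bp\Psi_t$. The remaining terms equal
\[
-\ddt\is\big(\tfrac12a\Psi_t^2+a_t\Psi\Psi_t\big)+\is\big(\tfrac32a_t\Psi_t^2+a_{tt}\Psi\Psi_t\big).
\]
We have $|\p_t^ja|\les A\eps^{-j}$, $|\Psi_t|_0\les\eps^{2/3}\sN$ and $|\Psi|_0\les\eps^{5/3}\sN$. The first integral is thus $O(A\eps^{4/3}\sN^2)$. The second is $O(A\eps^{1/3}\sN^2)$, which is where the Faraday threshold appears. Hence
\begin{equation}\label{Et}
\ddt\Big(\sum_\pm\int\big(\rho^{-1}|\nabla Q|^2+f|Q_t|^2\big)+\sigma\is\mathsf h\bp\Psi_t\cdot\bp\Psi_t\Big)\equiv0 .
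\end{equation}

\subsubsection{Mixed derivatives}
Let $|\alpha|=n$ and $\alpha_0<n$. Define $c_\beta(t,x)$ by
\begin{equation}\label{hat}
c(\zeta)=\sum_\beta c_\beta\zeta^\beta=\Big(\zeta_0+\sum_{i=1}^3Y^i\zeta_i\Big)^{\alpha_0}\zeta_1^{\alpha_1}\zeta_2^{\alpha_2}\zeta_3^{\alpha_3},
\end{equation}
and set $(\hat V,\hat B,\hat P,\hat Q)=\sum c_\beta(V_\beta,B_\beta,P_\beta,Q_\beta)$. Every $\beta$ here contains a spatial derivative, so $\|(P_\beta,Q_\beta)\|_0\les\sN$. The spatial derivatives of $c_\beta$ are bounded, and
\[
\p_tc=\Big(\sum_i\p_tY^i\zeta_i\Big)\p_{\zeta_0}c .
\]
Since $Z_iV_{\beta-e_0}=V_{\beta-e_0+e_i}+O(\eps^{1/3}\sN)$ in $L^2$, and likewise for $B$, the terms with $\p_tc_\beta$ cancel the terms with $\dot Y$ in \eqref{L1} and \eqref{L2}. The hatted unknowns therefore solve \eqref{L1}--\eqref{L3} with right sides $O(\sN)$ in $L^2$. The symmetry of this system gives
\[
\frac12\ddt\sum_\pm\int\big(\rho|\hat V|^2+|\hat B|^2+f\hat P^2\big)\equiv\is\jump{\hat Q\,\hat V\cdot N}.
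\]
On each side, the flux is a sum of terms $\is c\,Q_\beta\,V_{\beta'}\cdot N$. Here $c$ is admissible, $\beta_3=\beta_3'=0$, and both indices contain a horizontal derivative. We have $|Q_\beta|_{-1/2}\les\sN$. By \eqref{psi} and \eqref{L4}, $|V_{\beta'}\cdot N|_{1/2}\les\sN$ if $\beta'$ contains two or more horizontal derivatives. Otherwise $V_{\beta'}\cdot N=\p_a\Psi_t+O(\sN)$ in $H^{1/2}$. It remains to treat $\is c\,Q_\beta\,\p_a\Psi_t$.

If $\beta$ contains exactly one horizontal derivative $\p_{a'}$, then $Q_\beta=\p_{a'}Q+\Psi\p_{a'}\nabla_3q$. The integral is then $\equiv0$ by Lemma \ref{bdry} and \eqref{Psi}. If $\beta$ contains at least two, then $|\p_tQ_\beta|_{-3/2}\les\sN$. We integrate by parts in time and use \eqref{Psi}. In all cases,
\begin{equation}\label{Ex}
\ddt\sum_\pm\int\big(\rho|\hat V|^2+|\hat B|^2+f\hat P^2\big)\equiv0 .
\end{equation}

\subsubsection{Summary of tangential estimates}
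Let $\mathcal E$ be the sum of $\eps^n\|\p\p_t^{n-1}q\|_0$ and of the terms of $\N$ with $\nu=0$ and $|\alpha|=n$.

The change of unknowns \eqref{hat} is triangular with unit diagonal. So \eqref{Ex} controls $Z^\alpha(v,b)$ for $\alpha_0<n$. For these $\alpha$, the terms $\|\eps Z^\alpha q\|_0$ and $|Z^\alpha\psi|_1$ are $O(\eps^{1/3}\sN)$ by Lemma \ref{table}. Estimate \eqref{Et} controls $\eps\p_t^nq$, $\p\p_t^{n-1}q$ and $\bp\p_t^n\psi$. We recover $\p_t^n(v,b)$ from \eqref{L1}--\eqref{L3} at the index $(n-1)e_0$, with errors $O(\delta\sN)$. Using Lemma \ref{low} at $t=0$, we conclude that
\begin{equation}\label{E}
\mathcal E(t)^2\les\eps^{2\theta}+\eps^\eta\sup_{[0,t]}\N^2+\int_0^t\N^2 .
\end{equation}

\subsection{Div-curl analysis}
The fields $\omega=\curl v$ and $\Gamma=\curl b$ satisfy
\begin{equation}\label{curl}
\rho D\omega-\ell\Gamma=\mathcal Q_1-\nabla\rho\times Dv,\qquad D\Gamma-\ell\omega=\mathcal Q_2+b\times\nabla d,
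\end{equation}
where $\mathcal Q_1$ and $\mathcal Q_2$ are quadratic in $(\nabla v,\nabla b)$. Following \cite{WZ,Z1}, we insert $d=-fDp$ and $-\nabla p=\rho Dv+b\times\Gamma$. The second equation becomes
\[
\big(I+f(|b|^2I-b\otimes b)\big)D\Gamma-\ell\omega=\mathcal Q_2+f\rho\,b\times D^2v+\eps^2\mathcal Q_3,
\]
with $\mathcal Q_3$ quadratic in $(\nabla v,\nabla b,\nabla p,Dv)$. The matrix on the left is symmetric and positive.

Apply $\p^\gamma$ with $\len\gamma=n-2$. We need errors $O(\lambda w_\gamma\N)$ in $L^2$. The terms $\mathcal Q_1$ and $\mathcal Q_2$ have size $1\cdot\lambda$. The term with $D^2v$ has size $\eps^2\cdot\eps^{-2}$, and the other sources are smaller. The commutators with $\rho$ and with the matrix have size at most $\eps\cdot\lambda\eps^{-1}$. By (R2), the commutators with $Y$ and $\ell$ have size $\lambda$, except for $\alpha_0\dot Y\p^{\gamma-e_0}(\omega,\Gamma)$. We cancel this term by the combination \eqref{hat}. There is no boundary flux, since $Y$ and $\ell$ are tangent. Hence
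\[
(\lambda w_\gamma)^{-2}\|\p^\gamma(\omega,\Gamma)(t)\|_0^2\les\delta^2+\int_0^t\N^2,\qquad\len\gamma=n-2 .
\]

Now let $\len\gamma=n$ and $j=|\nu|\ge1$. Apply
\[
\|X\|_1\les\|(X,\dv X,\curl X)\|_0+|X\cdot N|_{1/2}
\]
to $X=Z^\alpha\bp^{j-1}v$ and $X=Z^\alpha\bp^{j-1}b$. Recover further normal derivatives one at a time, by expressing $\p_3X$ through $\dv X$, $\curl X$ and $\bp X$. Relative to $w_\gamma\N$, the divergence is $O(\lambda^{-1})$ by the table, and the normal trace is $O(\eps^\eta)$ by \eqref{phit}. The commutators are $O(\lambda^{-1}+\eps^{1/3})$, or have order less than $n$. Likewise $\|\eps\p^\gamma q\|_0\les\lambda^{-1}w_\gamma\N$.

Together with \eqref{E}, these estimates give
\[
\N(t)^2\les\delta^2\eps^{-2\eta(n-s)_+}+\N_{n-1}(t)^2+\eps^\eta\sup_{[0,t]}\N^2+\int_0^t\N^2 .
\]
Gr\"onwall's inequality completes the induction. For $n=s-1$ we insert $\N\les\delta$ into \eqref{E} and obtain \eqref{top}. Proposition \ref{high} is proved.

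\section{Uniform estimates and incompressible limit}\label{sec4}
We now improve the three bounds in \eqref{boot}.

\subsection{The acoustic part}
By \eqref{qd} and Lemma \ref{low},
\[
\dv(\rho^{-1}\nabla q)=f\p_t^2q+G,\qquad\tn G_{s-3}\les1 .
\]
On the walls $\nabla_3q=0$. Differentiating \eqref{BC} along $D$ and $\ell$, we find on both sides of $\Sigma$
\begin{equation}\label{normal}
N\cdot Dv=\psi_{tt}+2\bar v\cdot\bp\psi_t+\bar v\otimes\bar v:\bp^2\psi,\qquad N\cdot\ell b=\bar b\otimes\bar b:\bp^2\psi .
\end{equation}
Thus $\psi_{tt}$ cancels in $\jump{\rho^{-1}N\cdot\nabla q}$.

Let $q^{(j)}=(\eps\p_t)^jq$ and $r=s-1-j\ge2$. Then $q^{(j)}$ solves a transmission problem. By Lemma \ref{low}, its jump data are $O(1)$ in $H^{r-1/2}\times H^{r-3/2}$. The commutators with the coefficients are $O(\eps A)$.

The additive constant is fixed by conservation of mass, which says that $\sum_\pm\int(\rho/\rho_\pm-1)$ is constant. Dividing by $\eps^2$ and applying $(\eps\p_t)^j$, we see that a positively weighted mean of $q^{(j)}$ is $O(\eps^{\theta-1})=o(A)$. Elliptic regularity therefore gives
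\[
\|q^{(j)}\|_r\les\|q^{(j+2)}\|_{r-2}+o(A).
\]
The cases $r=0,1$ are given by \eqref{top} and the same bound on the mean. Descending in $j$, and using $d=-fDp$, we obtain
\begin{equation}\label{imp1}
\|d\|_{s-2}+\|\eps q\|_{s-1}\le C(K)(\sqrt T+o(1))\delta\le\delta/2
\end{equation}
for $T$ and $\eps$ small.

\subsection{The cost of additional derivatives}
Put $\kappa=\eps^{-2/3-4\eta}$ and $\mu=\eps^{-1-2\eta}$, so that $\kappa\delta\le\eps^{6\eta}$. Proposition \ref{high} gives
\[
\|\p_t^i(v,b,\eps q,\p\vp)\|_j\les\eps^{-(1+\eta)i}(\lambda\eps^{-2\eta})^j .
\]
Interpolating between \eqref{boot} and a large value of $j$, we get
\begin{equation}\label{cost}
\|(v,b,\eps q)\|_{s+r}+|\psi|_{s+1+r}+|\psi_t|_{s-1/2+r}\les\kappa^r,\qquad0\le r\le2 .
\end{equation}
Similarly, for $g=v$ or $q$ and $r\le s+1$,
\[
\sup_t\|g_t\|_r\les\mu\big(\sup_t\|g\|_r+A_g\big),\qquad A_v=1,\quad A_q=A .
\]
Indeed, if $T'\ge\mu^{-1}$, we use $\sup\|g_t\|\les\mu\sup\|g\|+\mu^{1-i}\sup\|\p_t^ig\|$ with $i$ large. If $T'<\mu^{-1}$, we use Taylor's formula at $t=0$ and Lemma \ref{low}.

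In particular $\|Dv\|_s\les\mu$, and so $\|q\|_{s+1}\les\mu$ by the momentum equation. Interpolation gives
\[
\|q\|_s\les(A\mu)^{1/2},\qquad\|q\|_{s+1/2}\les A^{1/4}\mu^{3/4}\le\eps^{-5/6-2\eta},\qquad\|q\|_{s+3/2}\les\mu\kappa^{1/2}.
\]
Using $d=-fDp$ and $\rho-\rho_\pm=O(\eps^2p)$, we conclude that
\begin{equation}\label{imp2}
\|\eps q\|_s=o(1),\qquad\|d\|_{s+1/2}\les\eps^{1/6-4\eta},\qquad\|(\rho-\rho_\pm)Dv\|_s=o(1).
\end{equation}
The standard $H^{s-1}$ estimate for \eqref{curl} now has bounded sources, so
\begin{equation}\label{imp3}
\|(\omega,\Gamma)\|_{s-1}^2\le C(M)+C(K)T .
\end{equation}

\subsection{Analysis of the free interface}
Let $\phi$ solve $\Delta\phi=d$, with $\jump{\rho_\pm\phi}=\jump{N\cdot\nabla\phi}=0$ on $\Sigma$ and $\nabla_3\phi=0$ on the walls. This is possible because $\sum_\pm\int d=0$. Put
\[
u=v-\nabla\phi,\qquad\pi=q+\rho_\pm\nabla_t\phi,\qquad\zeta=N\cdot\nabla\phi|_\Sigma,\qquad y=\psi_t-\zeta .
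\]
We have $\|\nabla\phi\|_{s-1}\les\delta$. The tame elliptic estimate, \eqref{cost} and \eqref{imp2} give
\[
\|\nabla\phi\|_{s+3/2}+|\zeta|_{s+1}\les\|d\|_{s+1/2}+(1+|\psi|_{s+2})\delta=o(1).
\]
The momentum equation reads
\begin{equation}\label{slow}
\rho_\pm(\nabla_tu+v\cdot\nabla v)-\ell b+\nabla\pi=(\rho_\pm-\rho)Dv,\qquad\dv u=0 .
\end{equation}
Taking its divergence gives $\|\Delta\pi\|_{s-1}\les1$. On $\Sigma$ we have
\[
\jump{\rho_\pm\nabla_t\phi}=-\psi_t\jump{\rho_\pm\nabla_3\phi},\qquad N\cdot\nabla\nabla_t\phi=\zeta_t-\psi_tN\cdot\nabla\nabla_3\phi+\bp\psi_t\cdot\overline{\nabla\phi}.
\]
Insert these identities in \eqref{BC} and \eqref{normal}. Each term that loses derivatives loses at most one, and it carries a factor $O(\delta)$. By \eqref{cost} it is $O(\kappa\delta)$. With $\mathsf A^\pm=\rho_\pm\bar u\otimes\bar u-\bar b\otimes\bar b$, we obtain
\begin{align}
\rho_\pm(y_t+2\bar u^\pm\cdot\bp y)+\mathsf A^\pm:\bp^2\psi&=-N\cdot\nabla\pi^\pm+o(1)&&\text{in }H^{s-1/2},\label{I1}\\
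\jump\pi&=\sigma\mathcal H+o(1)&&\text{in }H^{s+1/2}.\label{I2}
\end{align}
By \eqref{I1}, $\jump{\rho_\pm^{-1}N\cdot\nabla\pi}$ is bounded in $H^{s-3/2}$. After subtracting a constant from $\pi$, the transmission estimate and the equations give
\begin{equation}\label{slowt}
\|\pi\|_{s-1/2}+\|(u_t,b_t)\|_{s-2}+|y_t|_{s-2}\les1 .
\end{equation}

We use paradifferential calculus as in \cite[Section 3]{ABZ}; see \cite[Section 3]{Zhu} for the torus. An operator of \emph{class $k$} is a paradifferential operator whose symbol is a sum of homogeneous terms of degrees $k$ and $k-1$, modulo an operator of order $k-2$. We call it \emph{symmetric} if it differs from its adjoint by an operator of order $k-2$. By \eqref{slowt}, all the symbols below are bounded in $C^{10}$ in $x'$, together with their first time derivatives.

Let $G^\pm\ge0$ be the Dirichlet--Neumann operators of the two phases, with the Neumann condition on the walls. We need the following case of the paralinearization theorem in those references. There are symmetric operators $T^\pm$ of class $1$, with principal symbol $(|N|^2|\xi|^2-(\bp\psi\cdot\xi)^2)^{1/2}$, such that
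\[
|G^\pm h-T^\pm h|_{s-1/2}\le C(|\psi|_{s+1})|h|_{s-1}.
\]
Since $\|\Delta\pi\|_{s-1}\les1$, it follows that $-N\cdot\nabla\pi^\pm=\pm T^\pm(\pi^\pm|_\Sigma)+O(1)$ in $H^{s-1/2}$.

Let $E^\pm$ be parametrices of $T^\pm$; they are symmetric of class $-1$. Apply them to \eqref{I1}, add the results, and use \eqref{I2}. Paralinearizing the products and $\mathcal H$, we get
\[
\M y_t+\mathsf Gy+\mathsf S\psi=O(1)\quad\text{in }H^{s+1/2},
\]
where
\[
\M=\sum_\pm\rho_\pm E^\pm,\qquad\mathsf G=2\sum_\pm\rho_\pm E^\pm T_{\bar u^\pm}\cdot\bp,\qquad\mathsf S=-\sigma\bp\cdot T_{\mathsf h}\bp+\sum_\pm E^\pm T_{\mathsf A^\pm}:\bp^2 .
\]
The operators $\M$ and $\mathsf S$ are symmetric, of classes $-1$ and $2$, with positive principal symbols. The operator $\mathsf G$ has class $0$ and an imaginary principal symbol.

Let $\M^{-1}$ be a parametrix of $\M$, let $L>0$ be the principal symbol of $\M^{-1}\mathsf S$, and put $\beta=L^{s/3}$. The Poisson bracket of $\beta$ and $L$ vanishes. Hence $[T_\beta,\M^{-1}\mathsf S]$ has order $s+1$, while $[T_\beta,\M^{-1}\mathsf G]$ has order $s$. Apply $\M T_\beta\M^{-1}$ to the equation, and use $|\zeta|_{s+1}\les1$. For $\Upsilon=T_\beta\psi$ and $z=T_\beta y$ we find
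\[
\Upsilon_t=z+O(1)\ \text{ in }H^1,\qquad\M z_t+\mathsf Gz+\mathsf S\Upsilon=O(1)\ \text{ in }H^{1/2}.
\]
The functions $\Upsilon$, $z$ and $z_t$ are bounded in $H^1$, $H^{-1/2}$ and $H^{-2}$ respectively. Pairing the second equation with $z$ therefore gives
\[
\Big|\ddt\operatorname{Re}\big(\len{\M z,z}+\len{\mathsf S\Upsilon,\Upsilon}\big)\Big|\le C(K).
\]
By G\aa rding's inequality, this energy controls $|y|_{s-1/2}^2+|\psi|_{s+1}^2$, up to $|y|_{s-3/2}^2+|\psi|_s^2$. These lower norms, and the norms of the symbols, stay within $C(K)T^{2/3}$ of their initial values, by \eqref{slowt} and interpolation. So for $T\le T(K)$,
\[
|\psi|_{s+1}+|\psi_t|_{s-1/2}+\|(v,b)\|_0\le C(M),
\]
with $C(M)$ independent of $K$.

\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}}
The div-curl estimate, \eqref{imp2}, \eqref{imp3} and the last bound give $\|(v,b)\|_s+|\psi|_{s+1}\le C(M)$. We choose $K=2C(M)$, then $T$, then $\eps_0$. With \eqref{imp1} and \eqref{imp2}, all three bounds in \eqref{boot} are then strictly improved. They hold strictly at $t=0$, so Theorem \ref{thmA} follows by continuity.

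By \eqref{slowt} and the Arzel\`a--Ascoli theorem, a subsequence of $(u,b,\psi)$ converges in $C([0,T'];H^{s-1}\times H^{s-1}\times H^s)$, and $\pi$ converges weakly-$*$. Since $\|v-u\|_{s-1}\les\delta$, we may pass to the limit in \eqref{slow}, \eqref{I2}, the induction equation and the remaining boundary conditions. This proves Theorem \ref{thmB}.\qed

\section{Failure of uniform estimates below the threshold}\label{sec5}
We prove Theorem \ref{thmC}. We pass from linear to nonlinear growth through the fastest growing mode, an idea that goes back to Guo and Strauss \cite{GS}. The class \eqref{data} grows as $\theta$ decreases, so we may assume $\frac12<\theta<\frac23$. In this section $\delta=\eps^\theta$, $A=\delta/\eps$ and $\vp=x_3+\chi\psi$.

\subsection{The initial data and the background flow}
Fix nonzero functions $g\in C_c^\infty(-2,-1)$ and $0\le g_1\in C_c^\infty(1,2)$. For large integers $k$ take
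\[
\psi_0=0,\qquad b_0=0,\qquad q_0=Ag(x_3),\qquad v_0^\pm=\pm e_2+\varsigma\,g_1(kx_3)\cos(kx_1)e_3,\qquad\varsigma=e^{-(\log k)^2}.
\]
Near $\Sigma$ and the walls this is a steady state, so it is compatible to all orders. We will have $\eps\sim k^{-3/2}$, so \eqref{data} holds for every $m$. By uniqueness, a solution has $b=0$ and $v_2^\pm=\pm1$, and it does not depend on $x_2$. It is $2\pi/k$-periodic in $x_1$, with $v_1$ odd and $v_3,q,\psi$ even. We ignore $x_2$ and $v_2$ from now on.

Underlined quantities refer to the one-dimensional flow with $\varsigma=0$. In Lagrangian coordinates, with fast time $t/\eps$, the pair $(\ul v_3,\eps\ul q)$ solves a $2\times2$ acoustic system. Both unknowns are continuous at the interface, and $\ul v_3=0$ on the walls. The coefficients are piecewise constant up to $O(\eps\delta)$.

We use energy estimates for the time derivatives and recover the space derivatives from the equations. They show that this flow exists for $t\le1$, and that $\|\p_t^j(\ul v_3,\eps\ul q)\|_{C^5}\les\delta\eps^{-j}$. They also show that it differs from the linear acoustic solution by $O(\delta^2)$ in $C^5$. Expanding the linear solution in eigenfunctions, we obtain
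\begin{equation}\label{a}
a(t):=\jump{\ul\nabla_3\ul q}=A\sum_ja_j\cos(\Omega_jt/\eps)+O(A\delta),\qquad|a_t|\les A/\eps .
\end{equation}
The frequencies $0<\Omega_1<\Omega_2<\cdots$ tend to infinity, and the $a_j$ decay rapidly. Not all $a_j$ vanish, because $a=-\jump{\ul\rho}\,\ul\psi_{tt}$ and the pulse $g$ reaches the interface and moves it.

Let $(a_*,\Omega_*)$ maximize $|a_j|\Omega_j^{-1/3}$. Define $\eps=\eps_k$ and the rate $\Lambda$ by
\[
\omega_0=\Big(\frac{\sigma k^3}{\rho_++\rho_-}\Big)^{1/2},\qquad2\eps\omega_0=\Omega_*,\qquad\Lambda=\frac{A|a_*|k}{4(\rho_++\rho_-)\omega_0}\sim k^{1-3\theta/2}.
\]
Then $t_k:=2(\log k)^2/\Lambda\to0$. Suppose, for a contradiction, that a solution satisfies $\|(v,\eps q)\|_4+|\psi|_5\le K$ on $[0,t_k]$.

\subsection{The energy of the perturbation}
Put $\Psi=\psi-\ul\psi$ and
\[
(V,Q)=(v-\ul v,\ q-\ul q)-\chi\Psi\,\ul\nabla_3(\ul v,\ul q),\qquad\e^2=\sum_\pm\int\big(\ul\rho|V|^2+\ul fQ^2\big)+\is\big(\sigma|\p_1\Psi|^2+a\Psi^2\big).
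\]
The integrals are taken over the domains of the background flow. Let $\Psi_n=\is\Psi\cos(nkx_1)$. The two flows have the same mass in the lower phase, which gives $|\Psi_0|\les\eps\|\eps Q\|_0+\eps^2A|\Psi|_0$. Hence
\[
\e\sim\|(V,\eps Q)\|_0+|\p_1\Psi|_0,\qquad|\Psi_0|\les\eps\e,\qquad|\Psi|_0\les\e/k .
\]

We work on the maximal subinterval of $[0,t_k]$ on which $\e\le k^{-3}$. Interpolate with the assumed bound, in two dimensions. The $L^\infty$ and $H^1$ norms of $(V,\eps Q,\p_1\Psi)$ are then $O(\e^{3/4})$, and the $L^2$ norms of their traces are $O(\e^{7/8})$. So the quadratic terms in the equations for $\p_t(V,\eps Q)$ are $O(\eps^{-1}\e^{3/2})=O(\e)$ in $L^2$. The linear terms of order zero are $O(\delta\e)$. Therefore
\begin{gather}
\ul\rho\,\ul DV+\ul\nabla Q=O(\e),\qquad\ul f\,\ul DQ+\ul\dv V=O(\eps\e)\qquad\text{in }L^2(\Omega^\pm),\label{P1}\\
V_3^\pm=\Psi_t-c\Psi+O(\e^{7/4}),\qquad\jump Q=\sigma\p_1^2\Psi-a\Psi+O(\e^2)\qquad\text{in }L^2(\Sigma).\label{P2}
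\end{gather}
Here $c=\ul\nabla_3\ul v_3=-\ul f\,\ul D\,\ul q=O(\delta)$. It has the same value on both sides, because $\jump{\ul q}=0$ and $R^+/R^-$ is constant.

The energy identity for \eqref{P1}--\eqref{P2} reads $\ddt\e^2=a_t|\Psi|_0^2+O(\e^2)$. We have $|a_t|\les\Lambda k^2$ and $\sum_{n>n_0}k^2\Psi_n^2\les n_0^{-2}\e^2$. So, for a fixed large $n_0$,
\begin{equation}\label{en}
\e_t\le C\Lambda\sum_{1\le n\le n_0}k|\Psi_n|+\tfrac14\Lambda\e .
\end{equation}

\subsection{Reduction to Mathieu equations}
Fix $1\le n\le n_0$ and let $f_0=\eps^2R'(0)/R(0)$. Define $\omega$, $\gamma_\pm$ and $\mathsf m$ by
\[
\gamma_\pm^2=n^2k^2-\rho_\pm f_0\omega^2,\qquad\mathsf m=\frac{\rho_+}{\gamma_+}+\frac{\rho_-}{\gamma_-},\qquad\mathsf m\omega^2=\sigma n^2k^2 .
\]
These equations have a solution with $\omega=n^{3/2}\omega_0(1+O(k^{-2}))$ and $\gamma_\pm=nk(1+O(k^{-2}))$. In the physical coordinates of the background flow, let
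\[
\Phi^\pm=\mp\gamma_\pm^{-1}e^{-\gamma_\pm|x_3-\ul\psi|}\cos(nkx_1).
\]
We cut $\Phi$ off near the walls, which causes errors $O(e^{-k}\e)$. We have $\Delta\Phi=-\rho_\pm f_0\omega^2\Phi$, and $\p_3\Phi=\cos(nkx_1)$ on the interface. Moreover,
\[
k\|\Phi\|_0+\|\nabla\Phi\|_0\les k^{-1/2},\qquad k\|\ul D\Phi\|_0+\|\ul D\nabla\Phi\|_0\les\delta k^{-1/2},
\]
since $|\ul v_3-\ul\psi_t|\les\delta|x_3-\ul\psi|$. Set
\[
\Pi=\sum_\pm\int\ul\rho V\cdot\nabla\Phi,\qquad\Theta=\sum_\pm\rho_\pm\int\ul fQ\Phi,\qquad X=\mathsf m\Psi_n+\Theta .
\]
We test \eqref{P1} with $\nabla\Phi$ and $\Phi$, and use \eqref{P2} and $\ul\rho-\rho_\pm=O(\eps\delta)$. This gives
\[
\Pi_t=-(\sigma n^2k^2+a)\Psi_n-\omega^2\Theta+O(k^{-1/2}\e),\qquad\Theta_t=\Pi-\mathsf m\p_t\Psi_n+O(k^{-2}\e).
\]
Since $|\Theta|\les\eps k^{-3/2}\e$, it follows that
\[
X_t=\Pi+O(k^{-2}\e),\qquad\Pi_t=-(\omega^2+a/\mathsf m)X+O(k^{-1/2}\e).
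\]
The amplitude $z=k^{1/2}(\Pi+i\omega X)e^{-in^{3/2}\omega_0t}$ thus satisfies
\[
z_t=-\frac a{2i\mathsf m\omega}\Big(z-\bar z\,e^{-in^{3/2}\Omega_*t/\eps}\Big)+O(\e),\qquad|z|\les\e,\qquad k|\Psi_n|\les|z|+k^{-1}\e .
\]

Insert \eqref{a}. The only non-oscillating term comes from an index $j$ with $\Omega_j=n^{3/2}\Omega_*$, if there is one. All the other coefficients have frequencies $\gtrsim\eps^{-1}$, so their primitives are $O(\eps\Lambda)$. Since $\eps\Lambda^2\le1$, subtracting these primitives gives a new unknown $z_n=z+O(\eps\Lambda|z|)$ with
\begin{equation}\label{zn}
\p_tz_n=-i\Lambda_n\bar z_n+O(\e).
\end{equation}
Here $\Lambda_n=0$ if there is no such $j$. Otherwise $\Lambda_n=\Lambda n^{-1/2}a_j/|a_*|$. As $n^{-1/2}=(\Omega_*/\Omega_j)^{1/3}$, the choice of $\Omega_*$ gives $|\Lambda_n|\le\Lambda=|\Lambda_1|$.

\subsection{Proof of Theorem \ref{thmC}}
Let $\mathcal Z=\sum_{n\le n_0}|z_n|$. By \eqref{en} and \eqref{zn},
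\[
\mathcal Z_t\le\Lambda\mathcal Z+C_1\e,\qquad\e_t\le C\Lambda\mathcal Z+\tfrac12\Lambda\e .
\]
So $\mathcal Z+2C_1\e/\Lambda$ grows at rate at most $\Lambda+C$. The second inequality then gives $\e(t)\les\e(0)e^{\Lambda t}$.

Put $\xi=\operatorname{Re}z_1-\operatorname{sgn}(a_*)\operatorname{Im}z_1$. By \eqref{zn}, $\xi_t=\Lambda\xi+O(\e)$, and hence
\[
e^{-\Lambda t}\xi(t)=\xi(0)+O(t_k\e(0)).
\]
Initially $X=0$ and, for $n=1$, $\Pi\sim\varsigma/k$. Thus $\xi(0)\sim\e(0)\sim\varsigma k^{-1/2}$. Since $t_k\to0$, we conclude that
\[
\xi(t)\sim\e(t)\sim\varsigma k^{-1/2}e^{\Lambda t}.
\]
On the other hand, $z_1$ depends only on the part of $(V,\eps Q,\p_1\Psi)$ with horizontal frequency $\pm k$. The assumed $H^4$ bound therefore gives $|\xi|\les k^{-4}$. So $\e\les k^{-4}$, and the condition $\e\le k^{-3}$ persists up to $t_k$. But $\varsigma k^{-1/2}e^{\Lambda t_k}\to\infty$. This contradiction proves the theorem.\qed

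\begin{thebibliography}{99}\small
\bibitem{ABZ} Alazard, T., Burq, N., Zuily, C. On the water-wave equations with surface tension. \emph{Duke Math. J.}, 158, 413--499, 2011.
\bibitem{Al} Alinhac, S. Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels. \emph{Commun. Partial Differ. Equ.}, 14, 173--230, 1989.
\bibitem{BU} Benjamin, T. B., Ursell, F. The stability of the plane free surface of a liquid in vertical periodic motion. \emph{Proc. Roy. Soc. London A}, 225, 505--515, 1954.
\bibitem{Ch} Chen, S.-X. Initial boundary value problems for quasilinear symmetric hyperbolic systems with characteristic boundary. \emph{Front. Math. China}, 2, 87--102, 2007.
\bibitem{DL} Disconzi, M. M., Luo, C. On the incompressible limit for the compressible free-boundary Euler equations with surface tension in the case of a liquid. \emph{Arch. Rational Mech. Anal.}, 237, 829--897, 2020.
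\bibitem{GS} Guo, Y., Strauss, W. A. Instability of periodic BGK equilibria. \emph{Commun. Pure Appl. Math.}, 48, 861--894, 1995.
\bibitem{LL} Lindblad, H., Luo, C. A priori estimates for the compressible Euler equations for a liquid with free surface boundary and the incompressible limit. \emph{Commun. Pure Appl. Math.}, 71, 1273--1333, 2018.
\bibitem{LX} Liu, S., Xin, Z. Local well-posedness of the incompressible current-vortex sheet problems. arXiv:2309.03534.
\bibitem{LZ} Luo, C., Zhang, J. Compressible gravity-capillary water waves with vorticity: local well-posedness, incompressible and zero-surface-tension limits. arXiv:2211.03600.
\bibitem{MRS} Masmoudi, N., Rousset, F., Sun, C. Incompressible limit for the free surface Navier--Stokes system. arXiv:2110.07913.
\bibitem{MS} M\'etivier, G., Schochet, S. The incompressible limit of the non-isentropic Euler equations. \emph{Arch. Rational Mech. Anal.}, 158, 61--90, 2001.
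\bibitem{SZ} Shatah, J., Zeng, C. A priori estimates for fluid interface problems. arXiv:math/0609542.
\bibitem{St} Stevens, B. Short-time structural stability of compressible vortex sheets with surface tension. \emph{Arch. Rational Mech. Anal.}, 222, 603--730, 2016.
\bibitem{WZ} Wang, J., Zhang, J. Incompressible limit of compressible ideal MHD flows inside a perfectly conducting wall. \emph{J. Differ. Equ.}, 425, 846--894, 2025.
\bibitem{Z1} Zhang, J. Well-posedness and incompressible limit of current-vortex sheets with surface tension in compressible ideal MHD. arXiv:2312.11254.
\bibitem{Z2} Zhang, J. On the incompressible limit of current-vortex sheets with or without surface tension. arXiv:2405.00421.
\bibitem{Zhu} Zhu, H. Control of three dimensional water waves. arXiv:1712.06130.
\end{thebibliography}
\end{document}
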